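\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\DeclareMathOperator{\trace}{Tr}
\DeclareMathOperator{\supp}{supp}
\def\C{\mathbb C}\def\Z{\mathbb Z}\def\R{\mathbb R}\def\T{\mathbb T}
\def\g{\mathfrak g}\def\tor{\mathfrak t}
\def\d{{\rm d}}\def\e{{\rm e}}\def\ii{{\rm i}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{On the failure of Carleson's theorem\\ on compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}\footnote{Keywords: Fourier series, multipliers, pointwise
convergence, Lie groups}
Polyhedral partial sums of a square integrable function on a torus converge
almost everywhere. We show that this theorem of Carleson and Fefferman fails on
every compact semisimple Lie group of rank at least two: if the highest weights
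are ordered by any positive linear form, then some continuous function has
unbounded partial sums at every point. Applications are given to expansions in
polynomials on $\mathrm{SU}(N)$ and to multiple trigonometric series. In
particular, the same divergence occurs on $\mathbb T^3$ for the dilates of a smooth
strictly convex body that differs from the ball only in a small cap.
\end{abstract}

{\bf 1. Introduction.}

Throughout, $G$ is a compact connected Lie group of dimension $n$ and rank $r$.
We write $\g$ for its Lie algebra, $\tor$ for the Lie algebra of a maximal torus,
$W$ for the Weyl group and $\tor_+$ for the closed dominant chamber. We fix an
${\rm Ad}$-invariant inner product on $\g$ and regard roots and weights as vectors
in $\tor$, the weight $\lambda$ being the character
$\exp H\mapsto\e^{\ii\langle\lambda,H\rangle}$. If $\pi_\lambda$ is the irreducible
representation with highest weight $\lambda$ and dimension $d_\lambda$, then the
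Fourier series of $f\in L^2(G)$ is the orthogonal sum of the functions
\[
 f_\lambda(x)=d_\lambda\trace\big(\pi_\lambda(x)\widehat f(\lambda)\big),
 \qquad \widehat f(\lambda)=\int_G f(x)\pi_\lambda(x)^*\,\d x .
\]

A {\em gauge} is a continuous function $\rho$ on $\tor_+$ which is positively
homogeneous of degree one and positive away from $0$. Every $\zeta\in\g$ is
conjugate to a unique $\zeta^+\in\tor_+$, which depends continuously on $\zeta$,
and we extend $\rho$ to $\g$ by $\rho(\zeta)=\rho(\zeta^+)$. The set
$P=\{\lambda\in\tor:\rho(\lambda)\le1\}$ is $W$-invariant, and its dilates define
the partial sums and their maximal function
\begin{equation}\label{eq:SR}
 S_Rf=\sum\nolimits_{\rho(\lambda)\le R}f_\lambda,\qquad
 S_*f=\sup\nolimits_{R>0}|S_Rf| .
\end{equation}
The sums are called {\em polyhedral} if $P$ is a polytope and {\em spherical} if
$P$ is a ball.

In the matrix quantisation used by Ruzhansky and Wirth \cite{RW}, $S_R$ is the
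Fourier multiplier with symbol $1_{\{\rho(\lambda)\le R\}}\mathrm I$. Their
theorems apply to symbols satisfying difference conditions in $\lambda$ and
smoothness conditions in $x$. Pointwise convergence of \eqref{eq:SR} leads to the
symbols $1_{\{\rho(\lambda)\le R(x)\}}\mathrm I$ with measurable $R(x)$, which have
neither kind of regularity. The basic question is whether $S_Rf\to f$ almost
everywhere for all $f\in L^2(G)$.

On the circle this is Carleson's theorem \cite{Car}. On tori it holds for
polyhedral sums, since on the cone over each facet the problem reduces to one
variable; see Fefferman \cite{Fef1} and Sj\"olin \cite{Sj}. Divergence is known when
the shape of the summation region is allowed to vary, as for rectangles
\cite{Fef2}, triangles and eccentric discs \cite{Kar2}. For simple, simply
connected groups, Stanton and Tomas \cite{ST} proved that the polyhedral sums of
a {\em central} function in $L^p(G)$ converge almost everywhere if
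$p>2n/(n+r)$. They also showed that convergence fails for general functions in
$L^p(G)$ when $p<2$. To our knowledge, the case of general functions in $L^2(G)$,
or even in $C(G)$, has remained open, and no convex body has been known whose
dilates give divergence on a set of positive measure for a function in $L^2$.

\bigskip
{\bf 2. Main results.}

We call the gauge $\rho$ {\em divergent} if all functions $f$ in a dense
$G_\delta$ subset of $C(G)$ satisfy
\[
 \limsup\nolimits_{R\to\infty}|S_Rf(x)|=\infty\qquad\text{for every }x\in G .
\]
Our first result says that a corner of $P$ on a wall of the Weyl chamber forces
this behaviour.

\begin{theorem}\label{thm:wall}
Assume that there are a root $\alpha$, a vector $\Lambda\in\tor\setminus\{0\}$ with
$\langle\Lambda,\alpha\rangle=0$, and a number $c\ne0$ such that
\begin{equation}\label{eq:corner}
 \rho(\Lambda+s\alpha)=\rho(\Lambda)+cs+o(s),\qquad s\to0^+ .
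\end{equation}
Then $\rho$ is divergent.
\end{theorem}

We list some summation methods to which this applies. For semisimple $G$ we write
$\lambda=m_1\omega_1+\dots+m_r\omega_r$ in terms of the fundamental weights.

\begin{corollary}\label{cor:poly}
The gauge $\rho$ is divergent in each of the following cases.
\begin{itemize}
\item[\rm(a)] $G$ is semisimple, $r\ge2$, and $\rho(\lambda)=a_1m_1+\dots+a_rm_r$
with arbitrary $a_1,\dots,a_r>0$.
\item[\rm(b)] $G$ is simple, $r\ge2$, and $\rho(\lambda)=\max_j m_j$.
\item[\rm(c)] $P$ is a convex polytope, and one of its facets meets a wall
$\alpha^\perp$ without being perpendicular to it. This holds in particular if a
vertex of $P$ lies on a wall.
\end{itemize}
\end{corollary}

For example, let $G=\mathrm{SU}(N)$, $N\ge3$, and let $\Pi_R$ be the orthogonal
projection of $L^2(G)$ onto the polynomials of degree at most $R$ in the matrix
entries and their conjugates. These projections are of type (a), with
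$a_j=\min(j,N-j)$. Hence there is a continuous function whose best polynomial
approximations $\Pi_Rf$ in $L^2(G)$ are unbounded at every point of the group.

The next statement is of interest already for tori.

\begin{theorem}\label{thm:cone}
Assume that $P$ is convex and that its tangent cone at some boundary point is not
polyhedral. Then $\rho$ is divergent.
\end{theorem}

Together with the positive result for polytopes, this gives a converse to
Fefferman's theorem. Let $G=\T^n$ and $\rho(k)=|k_1|+\|(k_2,\dots,k_n)\|$, where
$\|\cdot\|$ is any norm on $\R^{n-1}$. Then $S_Rf\to f$ almost everywhere for all
$f\in L^2(\T^n)$ {\em if and only if} the unit ball of $\|\cdot\|$ is a polytope.
In particular, the sums over $|k_1|+(k_2^2+k_3^2)^{1/2}\le R$ on $\T^3$ can
diverge everywhere.

Finally, smoothness and strict convexity of $P$ do not restore convergence.

\begin{theorem}\label{thm:smooth}
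Assume that $r\ge2$ and $G\ne\T^2$. Then there is a divergent gauge for which $P$
is strictly convex and has $C^\infty$ boundary. Moreover, $P$ can be chosen to
agree with the unit ball outside arbitrarily narrow cones around the rays of one
$W$-orbit, and to have positive Gaussian curvature away from these rays.
\end{theorem}

Thus on $\T^3$ a single flat point of the boundary is enough to destroy
Carleson's theorem.

The proofs rest on the following observation. At a point as in
\eqref{eq:corner}, the set ${\rm Ad}(G)P\subset\g$ has a section which is
asymptotically a round cone. Dilation moves this cone along its axis. A fixed plane
parallel to a tangent plane of the cone therefore cuts the dilates in a nested
family of parabolas, and the region between any two of these contains arbitrarily
large discs. This leaves room for a badly rearranged system of Haar type.

The idea of placing such a system in regions of frequency space is due to
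Karagulyan \cite{Kar1}, and it goes back to the rearranged Haar series of
Olevskii and Ul'yanov (see \cite{Ol}). Guo, Roos, Seeger and Yung \cite{GRSY} used
it for regions containing large discs. We remove the exceptional set by the
argument of Kahane and Katznelson \cite{KK}, and pass from $\g$ to $G$ by a
high-frequency limit in the spirit of \cite{ST,KST}. We prove all these steps in
the form in which we need them.

\bigskip
{\bf 3. Exponential sums in the plane.}

A {\em model} is a convex function $h:\R^2\to\R$, positively homogeneous of degree
one, such that $\phi(s)=h(1,s)$ satisfies
\[
 \phi(0)=0,\qquad \phi(s)>0\ \text{ for }s>0,\qquad \phi(s)=o(s)\ \text{ as }s\to0^+ .
\]
The main example is $h_0(\xi)=|\xi|-\xi_1$, whose positive level sets are
parabolas.

\begin{lemma}\label{lem:disc}
For every model $h$ and every $m>0$, the set $\{|h-m|<\frac12\}$ contains discs of
arbitrarily large radius.
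\end{lemma}

\begin{proof}
Fix $D>0$. For small $s>0$ the point $\xi(s)=m\phi(s)^{-1}(1,s)$ satisfies
$h(\xi(s))=m$. Since $s/\phi(s)\to\infty$, the disc of radius $D$ about $\xi(s)$
lies in the sector $0<\xi_2<2s\xi_1$ when $s$ is small. In this sector
$h(\xi)=\xi_1\phi(\xi_2/\xi_1)$. For $2s\le1$ the Lipschitz constant of $h$ there
is at most $2\phi'_+(2s)\le\phi(4s)/s$, which tends to zero.
\end{proof}

Let $\mathcal V_J$ be the set of words $\nu=(\nu_1,\dots,\nu_j)$ of length
$0\le j<J$ in the letters $\pm1$. It has $M=2^J-1$ elements, and we use it to label
the coordinates $\theta_\nu$ of $\T^M=(\R/2\pi\Z)^M$. For any word put
$r_\nu=\sum_l\nu_l2^{-l}$. These numbers are distinct. Let
$\sigma(\nu)\in\{1,\dots,M\}$ be the position of $r_\nu$ when the numbers
belonging to $\mathcal V_J$ are listed in increasing order. All tori carry their
probability measures.

\begin{lemma}\label{lem:tree}
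Given $A,\varepsilon>0$, there are $J$ and trigonometric polynomials
$F_\nu=w_\nu\e^{\ii\theta_\nu}$, $\nu\in\mathcal V_J$, with the following
properties. Each $w_\nu$ depends only on the variables indexed by proper prefixes
of $\nu$, we have $|\sum_\nu F_\nu|\le1$ everywhere, and the compact set
\[
 E=\Big\{\theta\in\T^M:\ \max_{1\le m\le M}
 \Big|\sum\nolimits_{\sigma(\nu)\le m}F_\nu(\theta)\Big|\le A\Big\}
\]
has measure less than $\varepsilon$.
\end{lemma}

\begin{proof}
Each $\theta$ determines a word $\omega$ of length $J$ as follows. If $\omega^j$
denotes its prefix of length $j$, then $\omega_{j+1}=1$ if
$\cos\theta_{\omega^j}>0$, and $\omega_{j+1}=-1$ otherwise. Put
\[
 z_j=\exp(\ii\theta_{\omega^j})\quad(0\le j<J),\qquad Z_j=z_0+\dots+z_{j-1},\qquad
 B=J^{3/4}.
\]
The word $\omega^j$ depends only on variables indexed by shorter words. Hence the
$z_j$ are independent and uniformly distributed on the unit circle.

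For $\nu$ of length $j$, let $w_\nu$ be $(B+1)^{-1}$ times the indicator function
of the event that $\omega^j=\nu$ and $|Z_l|\le B$ for all $l\le j$. This event
depends only on the variables indexed by proper prefixes of $\nu$. The sum
$(B+1)\sum_\nu F_\nu$ is the walk $Z_j$ stopped when its modulus first exceeds
$B$, or at time $J$ if this does not happen. Therefore $|\sum_\nu F_\nu|\le1$.

By Doob's inequality, $\max_j|Z_j|\le B$ outside a set of measure at most
$J/B^2=J^{-1/2}$. Also, $r_{\omega^j}<r_\omega$ holds exactly when
$\omega_{j+1}=1$. Consequently, outside that set,
\[
 {\rm Re}\sum\nolimits_{r_\nu<r_\omega}F_\nu
 =\frac1{B+1}\sum\nolimits_{j<J}({\rm Re}\,z_j)_+ .
\]
The sum on the right has mean $J/\pi$ and variance at most $J$, so it exceeds
$J/4$ outside a set of measure $O(1/J)$. The sum on the left runs over a set of
the form $\{\sigma(\nu)\le m\}$. Thus the maximum in the definition of $E$
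is at least $J^{1/4}/8$ outside a set of measure $O(J^{-1/2})$.

Fix $J$ so that $J^{1/4}/8>A+1$ and this measure is less than $\varepsilon/2$.
Now convolve all $F_\nu$ with a product Fej\'er kernel of high order. This preserves
their form and the bound for their sum, and changes them arbitrarily little in
$L^2$. The resulting polynomials have the required properties.
\end{proof}

\begin{lemma}\label{lem:KK}
Let $\tau:\Z^M\to\R$ be an injective homomorphism, and let $E\subset\T^M$ be compact
with measure less than $\varepsilon$. Then there is a trigonometric polynomial $g$
with $\widehat g(0)=0$ and $|g|\le4$ such that
\[
 \Big|\sum\nolimits_{\tau(k)<0}\widehat g(k)\e^{\ii k\cdot\theta}\Big|
 \ge\tfrac12\log(1/\varepsilon)-1\qquad\text{for all }\theta\in E .
\]
\end{lemma}

\begin{proof}
Choose a trigonometric polynomial $u>0$ with $u\ge1$ on $E$ and
$\widehat u(0)<\varepsilon$, and put
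\[
 H=\widehat u(0)+2\sum\nolimits_{\tau(k)>0}\widehat u(k)\e^{\ii k\cdot\theta}.
\]
Then ${\rm Re}\,H=u$. So the range of $H$, and hence its mean $\widehat u(0)$, lies
in a closed disc contained in the open right half-plane. Let $q$ be a polynomial
with $|q(z)-\log z|<1$ on this disc, and put $Q=q(H)-q(\widehat u(0))$. All
frequencies $k$ of $Q$ satisfy $\tau(k)>0$. We have $|{\rm Im}\,Q|\le\pi/2+2<4$
everywhere, and ${\rm Re}\,Q\ge\log(1/\varepsilon)-2$ on $E$. Take $g={\rm Im}\,Q$.
Its part with $\tau(k)<0$ is $-\overline Q/2\ii$.
\end{proof}

For a finite sum $\Psi(y)=\sum_{\xi\in\Gamma}c_\xi\e^{\ii\xi\cdot y}$ on $\R^2$, we
denote by $\Psi_R$ the sum of the terms with $h(\xi)<R$.

\begin{proposition}\label{prop:plane}
For every model $h$ and every $A>0$ there are such a sum $\Psi$ and a finite set
$\mathcal R\subset\R\setminus h(\Gamma)$ such that
\[
 |\Psi(y)|\le1\qquad\text{and}\qquad\max\nolimits_{R\in\mathcal R}|\Psi_R(y)|>A
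 \qquad\text{for all }y\in\R^2 .
\]
\end{proposition}

\begin{proof}
Since $A$ is arbitrary, it suffices to obtain $|\Psi|\le5$. Choose $\varepsilon$
with $\frac12\log(1/\varepsilon)-1>A+1$, and take $F_\nu$ and $E$ from
Lemma~\ref{lem:tree}. Since $h$ is convex, it is differentiable at some point
$\xi_*$ of the open first quadrant. Let $\ell$ be its differential there. Then
$\ell(\xi_*)=h(\xi_*)>0$, so $\ell\ne0$.

We choose vectors $\xi^\nu\in\R^2$ one at a time, in order of increasing length of
$\nu$, and write $\xi(k)=\sum_\nu k_\nu\xi^\nu$. We require that
\begin{equation}\label{eq:window}
 |h(\xi(k))-\sigma(\nu)|<\tfrac12\qquad\text{for every frequency $k$ of }F_\nu,
\end{equation}
and that the numbers $\ell(\xi^\nu)$ be linearly independent over $\mathbb Q$. The
points $\xi(k)$ in \eqref{eq:window} are the translates by $\xi^\nu$ of a finite set
which has already been determined. By Lemma~\ref{lem:disc}, condition
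\eqref{eq:window} holds for all $\xi^\nu$ in some disc. The independence
condition excludes only countably many lines. So the choice is possible.

Apply Lemma~\ref{lem:KK} with $\tau(k)=\ell(\xi(k))$ to obtain $g$. For a large
number $K$, put $\theta(y)=(\xi^\nu\cdot y)_\nu\in\T^M$ and
\[
 \Psi(y)=\sum\nolimits_\nu F_\nu(\theta(y))+\e^{\ii K\xi_*\cdot y}g(\theta(y)).
\]
Then $|\Psi|\le5$. Let $R_*=Kh(\xi_*)$. By homogeneity, for each frequency $k$ of
$g$,
\[
 h(K\xi_*+\xi(k))=R_*+\tau(k)+o(1),\qquad K\to\infty .
\]
Take $K$ so large that $R_*$ and all these values exceed $M+1$, and that
$h(K\xi_*+\xi(k))-R_*$ is non-zero and has the sign of $\tau(k)$. Let $\mathcal R$
consist of $R_*$ and the numbers $m+\frac12$, $1\le m\le M$. It is disjoint from
$h(\Gamma)$.

By \eqref{eq:window}, $\Psi_{m+1/2}(y)=\sum_{\sigma(\nu)\le m}F_\nu(\theta(y))$.
If $\theta(y)\notin E$, one of these sums has modulus greater than $A$. If
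$\theta(y)\in E$, then Lemma~\ref{lem:KK} gives
$|\Psi_{R_*}(y)|\ge\frac12\log(1/\varepsilon)-2>A$.
\end{proof}

\bigskip
{\bf 4. Passage to the group.}

For a smooth real function $\Phi$ on an open set $U\subset G$, define
$\nabla\Phi(x)\in\g$ by
$\langle\nabla\Phi(x),X\rangle=\frac{\d}{\d s}\Phi(x\exp sX)|_{s=0}$.

We use two standard facts; see \cite[Chapter V]{Kn}. First, if $\mathcal L$ is the
Casimir operator, then $-\mathcal L$ acts on the matrix coefficients of
$\pi_\lambda$ by a scalar which is at least $|\lambda|^2$. Second, let $p_j$ be an
${\rm Ad}$-invariant homogeneous polynomial of degree $j$ on $\g$, written in the
coordinates given by an orthonormal basis $X_1,\dots,X_n$. Regard the $X_l$ as
left-invariant vector fields. Then the symmetrisation $Z(p_j)$ of
$p_j(-\ii X_1,\dots,-\ii X_n)$ is bi-invariant, and it acts on the matrix
coefficients of $\pi_\lambda$ by the scalar $p_j(\lambda)+O((1+|\lambda|)^{j-1})$.

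\begin{lemma}\label{lem:loc}
Let $\chi\in C_c^\infty(U)$, $R>0$ and $u^t=\chi\e^{\ii t\Phi}$, and let $t\to\infty$.
If $\rho(\nabla\Phi)<R$ on $\supp\chi$, then $\|S_{tR}u^t-u^t\|_\infty\to0$. If
$\rho(\nabla\Phi)>R$ on $\supp\chi$, then $\|S_{tR}u^t\|_\infty\to0$.
\end{lemma}

\begin{proof}
Let $\mathcal C\subset\tor_+$ be the closed set $\{\rho\ge R\}$ in the first case and
$\{\rho\le R\}$ in the second. It is disjoint from the compact set
$\mathcal K=\{\nabla\Phi(x)^+:x\in\supp\chi\}$. Recall that
$\|f_\lambda\|_\infty\le d_\lambda\|f_\lambda\|_2$, and that both $d_\lambda$ and the
number of weights in a ball grow polynomially. So it suffices to prove that, for
every $N$ and all large $t$,
\begin{equation}\label{eq:rapid}
 \|u^t_\lambda\|_2\le C_N(t+|\lambda|)^{-N},\qquad\lambda\in t\,\mathcal C .
\end{equation}
For $|\lambda|\ge t^2$ this follows from
$\|u^t_\lambda\|_2\le|\lambda|^{-2N}\|\mathcal L^Nu^t\|_2\le C_N(t/|\lambda|)^{2N}$.
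It remains to prove the bound $C_Nt^{-N}$ for every $N$, uniformly in
$\lambda\in t\,\mathcal C$.

Choose $D$ with $D^2\ge1+\max_{\mathcal K}|\zeta|^2$. Invariant polynomials separate
the adjoint orbits. By the Stone--Weierstrass theorem there is therefore a real
invariant polynomial $p=\sum_jp_j$ with $|p|<1$ on $\mathcal K$ and $p>3$ on
$\mathcal C\cap\{|\zeta|\le D\}$. If $|\lambda|\le Dt$, we use this $p$ and put
$Z_t=\sum_jt^{-j}Z(p_j)$. If $|\lambda|>Dt$, we use instead $p(\zeta)=|\zeta|^2$ and
$Z_t=-t^{-2}\mathcal L$. In both cases, for large $t$ and $\lambda\in t\,\mathcal C$,
the scalar $z$ by which $Z_t$ acts on the matrix coefficients of $\pi_\lambda$
satisfies
\[
 |p(\nabla\Phi)-z|\ge1\qquad\text{on }\supp\chi .
\]
Moreover,
\[
 \e^{-\ii t\Phi}Z_t\,\e^{\ii t\Phi}=p(\nabla\Phi)+t^{-1}B_t ,
\]
where $B_t$ is a differential operator of fixed order. Its coefficients and their
derivatives are bounded on $\supp\chi$, uniformly in $t\ge1$. With
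$b=\chi/(p(\nabla\Phi)-z)$ we obtain
\[
 \chi\e^{\ii t\Phi}=(Z_t-z)(b\e^{\ii t\Phi})-t^{-1}(B_tb)\e^{\ii t\Phi}.
\]
The $\lambda$-component of the first term vanishes. The function $B_tb$ is supported
in $\supp\chi$, and its derivatives are bounded uniformly in $t$ and $z$.
Repeating this step $N$ times gives the required bound.
\end{proof}

We say that $\rho$ {\em admits the model} $h$ if for every finite set
$\Gamma\subset\R^2$ and every $\eta>0$ there are an affine map $L:\R^2\to\g$ and
real numbers $a$ and $b\ne0$ such that
\begin{equation}\label{eq:admit}
 L\xi\ne0\qquad\text{and}\qquad
 \big|b^{-1}(\rho(L\xi)-a)-h(\xi)\big|<\eta\qquad\text{for all }\xi\in\Gamma .
\end{equation}

\begin{proposition}\label{prop:criterion}
A gauge which admits a model is divergent.
\end{proposition}

\begin{proof}
{\em Step 1: an exponential sum on $\g$.} Fix $A>1$, and take $\Psi$, $\Gamma$ and
$\mathcal R$ from Proposition~\ref{prop:plane}. Choose $L,a,b$ as in
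\eqref{eq:admit}, with $\eta$ less than the distance from $\mathcal R$ to
$h(\Gamma)$. For $Y\in\g$ put
\[
 \Theta(Y)=\sum\nolimits_{\xi\in\Gamma}c_\xi\e^{\ii\langle L\xi,Y\rangle},\qquad
 \Theta_R(Y)=\sum\nolimits_{\rho(L\xi)<R}c_\xi\e^{\ii\langle L\xi,Y\rangle}.
\]
Since $L$ is affine, for each $Y$ there is $y\in\R^2$ such that
$\langle L\xi,Y\rangle=\langle L0,Y\rangle+\xi\cdot y$ for all $\xi$. Hence
$|\Theta|\le1$. For $R\in\mathcal R$, the number $|\Theta_{a+bR}(Y)|$ equals
$|\Psi_R(y)|$ if $b>0$, and $|\Psi(y)-\Psi_R(y)|$ if $b<0$. Let $\mathcal R'$ be the
set of positive elements of $a+b\mathcal R$. Since $\Theta_R=0$ for $R\le0$,
\begin{equation}\label{eq:large}
 \max\nolimits_{R\in\mathcal R'}|\Theta_R(Y)|>A-1\qquad\text{for all }Y\in\g .
\end{equation}
The numbers $\rho(L\xi)$ are positive and do not belong to $\mathcal R'$. Fix $q>1$
such that $R/q<\rho(L\xi)<qR$ for all $R\in\mathcal R'$ and $\xi\in\Gamma$.

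{\em Step 2: a function on $G$.} Use the bi-invariant metric on $G$. For small
$\delta>0$, the balls $B(x_i,\delta)$ centred at a maximal $\delta$-separated set
cover $G$. By comparing volumes, we can divide the centres into $N_0$ classes so
that the balls $B(x_i,2\delta)$ in each class are disjoint. Here $N_0$ depends only
on $G$.

Let $U_j$ be the union of the balls $B(x_i,2\delta)$ in the $j$th class. Define
$\psi_j:U_j\to\g$ by $\psi_j(x)=\log(x_i^{-1}x)$ on $B(x_i,2\delta)$. Choose
$\chi_j\in C_c^\infty(U_j)$ with $0\le\chi_j\le1$ and $\chi_j=1$ on the
corresponding balls $B(x_i,\delta)$. For $\zeta\in\g$ we have
\[
 \nabla\langle\zeta,\psi_j\rangle=\zeta+O(\delta|\zeta|)\qquad\text{on }U_j .
\]
Fix $\delta$ so small that $\rho(\nabla\langle L\xi,\psi_j\rangle)$ and $\rho(L\xi)$
lie strictly on the same side of $q^lR$, for all $\xi\in\Gamma$,
$R\in\mathcal R'$, $|l|\le N_0$ and all $j$. Put
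\[
 f^j=\chi_j\,\Theta(q^jt\psi_j),\qquad f=f^1+\dots+f^{N_0}.
\]
Then $f$ is smooth and $|f|\le N_0$. Apply Lemma~\ref{lem:loc} to each exponential
in $f^l$. For $R\in\mathcal R'$ we find, uniformly on $G$ as $t\to\infty$,
\[
 S_{q^jtR}f^l=\chi_l\,\Theta_{q^{j-l}R}(q^lt\psi_l)+o(1).
\]
By the choice of $q$, the main term equals $f^l$ if $l<j$ and vanishes if $l>j$.
At each point of $G$ some $\chi_j$ equals $1$. So \eqref{eq:large} gives, for
large $t$,
\begin{equation}\label{eq:everywhere}
 S_*f(x)>A-N_0-1\qquad\text{for all }x\in G .
\end{equation}

{\em Step 3: Baire category.} Let $\mathcal O_m$ be the set of $f\in C(G)$ with
$S_*f>m$ at every point. If $f\in\mathcal O_m$, then by compactness there is $R_0$
such that the continuous function $\max_{R\le R_0}|S_Rf|$ exceeds $m$ everywhere.
Only finitely many operators occur in this maximum, and they are bounded on
$C(G)$. So $\mathcal O_m$ is open.

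Finite Fourier sums are dense in $C(G)$ and have bounded maximal functions. In
\eqref{eq:everywhere} the number $A$ is arbitrary, while $|f|\le N_0$. Adding a small
multiple of such an $f$ to a finite Fourier sum shows that $\mathcal O_m$ is dense.
Every function in the dense $G_\delta$ set $\bigcap_m\mathcal O_m$ has unbounded
partial sums at every point.
\end{proof}

\bigskip
{\bf 5. Proofs of the main results.}

The following lemma detects round cones, including those that appear only along a
sequence of scales.

\begin{lemma}\label{lem:round}
Let $\Lambda,e_1,e_2\in\g$, $\Lambda\ne0$, and assume that
$\rho(\Lambda+\xi_1e_1+\xi_2e_2)=\gamma(|\xi|)$ for small $\xi\in\R^2$. Assume also
that there are positive numbers $s_k\to0$ and a bounded sequence $c_k\ne0$ with
\begin{equation}\label{eq:approx}
 \sup\nolimits_{0\le s\le s_k}|\gamma(s)-\gamma(0)-c_ks|=o(|c_k|s_k).
\end{equation}
Then $\rho$ admits the model $h_0$.
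\end{lemma}

\begin{proof}
Dividing $\rho$ by a constant, we may assume that $\gamma(0)=1$. Let
$\Gamma\subset\{|\xi|\le D\}$, and put
\[
 \varepsilon=\frac{s_k}{2D},\qquad \beta=1-c_k\varepsilon\xi_1,\qquad
 L\xi=\beta\Lambda+\varepsilon(\xi_1e_1+\xi_2e_2).
\]
The map $L$ is affine. For large $k$ and $\xi\in\Gamma$ we have
$\frac12\le\beta\le2$, and hence $\varepsilon|\xi|/\beta\le s_k$. Therefore
\[
 \rho(L\xi)=\beta\gamma(\varepsilon|\xi|/\beta)
 =\beta+c_k\varepsilon|\xi|+o(|c_k|\varepsilon)
 =1+c_k\varepsilon\,h_0(\xi)+o(|c_k|\varepsilon).
\]
This is \eqref{eq:admit} with $a=1$ and $b=c_k\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wall}]
The vector $\alpha$ and the real root plane of $\pm\alpha$ span a subalgebra
$\mathfrak s\cong\mathfrak{su}(2)$. It commutes with $\Lambda$, because
$\langle\Lambda,\alpha\rangle=0$. The corresponding subgroup of $G$ fixes $\Lambda$
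and acts transitively on each sphere centred at $0$ in $\mathfrak s$. Take
$e_1=\alpha$, and take $e_2\in\mathfrak s$ orthogonal to $\alpha$ and of the same
length. Then
\begin{equation}\label{eq:radial}
 \rho(\Lambda+\xi_1e_1+\xi_2e_2)=\rho(\Lambda+|\xi|\alpha).
\end{equation}
By \eqref{eq:corner}, condition \eqref{eq:approx} holds with $c_k=c$ and any
$s_k\to0^+$. Now apply Lemma~\ref{lem:round} and Proposition~\ref{prop:criterion}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:poly}]
(a) The linear form $\sum a_jm_j$ is non-zero on some simple root $\alpha=\alpha_j$.
Take $\Lambda=\sum_{l\ne j}\omega_l$, which is non-zero since $r\ge2$. Then
$\Lambda+s\alpha\in\tor_+$ for small $s>0$, and \eqref{eq:corner} follows.

(b) Choose adjacent simple roots $\alpha_i$ and $\alpha=\alpha_j$. Let $\Lambda$ have
coordinates $m_i=1$, $m_j=0$ and $m_l=\frac12$ otherwise. For small $s>0$ the vector
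$\Lambda+s\alpha$ is dominant, and
$\rho(\Lambda+s\alpha)=1+2s\langle\alpha_j,\alpha_i\rangle/|\alpha_i|^2$.

(c) Let the facet lie in the hyperplane $\langle\cdot,H\rangle=1$, with
$\langle\alpha,H\rangle\ne0$, and let $\Lambda$ be a point of the facet in
$\alpha^\perp$. The function $s\mapsto\rho(\Lambda+s\alpha)$ is convex and even, and
it is at least $1+s\langle\alpha,H\rangle$. So its right derivative at $0$ is
positive. The normals of the facets through a vertex span $\tor$, which gives the
last assertion.
\end{proof}

We also verify the example of $\mathrm{SU}(N)$. The polynomials of degree at most
$R$ are spanned by the matrix coefficients of tensor products of at most $R$
factors $\C^N$ or $\overline{\C^N}$. The representation $\pi_{\omega_j}$ occurs in
such a product with $\min(j,N-j)$ factors. Tensoring highest weight vectors shows
that $\pi_\lambda$ occurs whenever $\sum_j\min(j,N-j)m_j\le R$. For the converse,
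consider the traceless diagonal matrix with $\lfloor N/2\rfloor$ entries $1$, then
one entry $0$ if $N$ is odd, and then $\lfloor N/2\rfloor$ entries $-1$. On this
matrix the weights of each factor are at most $1$, while $\omega_j$ takes the value
$\min(j,N-j)$.

\begin{proof}[Proof of Theorem \ref{thm:cone}]
Let $\Lambda$ be the boundary point, so that $\rho(\Lambda)=1$. The directional
derivative
\[
 q(X)=\lim\nolimits_{s\to0^+}s^{-1}\big(\rho(\Lambda+sX)-1\big),\qquad X\in\tor,
\]
satisfies $q(X+a\Lambda)=q(X)+a$ for $a\in\R$. It is the support function of a
compact convex set $\mathcal K$, and the tangent cone of $P$ at $\Lambda$ is
$\{q\le0\}$. By assumption, $\mathcal K$ is not a polytope. A theorem of Klee
\cite[\S4]{Kl} states that a compact convex set is a polytope if all its
projections onto two-dimensional planes are polytopes. So the restriction of $q$
to some plane $V\subset\tor$ is not piecewise linear.

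By compactness of the circle of directions, $V$ has a basis $e_1,e_2$ such that
$s\mapsto q(e_1+se_2)$ is not affine on any interval $[0,s_0]$. Let $l$ be the linear
form on $V$ for which $l(e_1)$ and $l(e_2)$ are the value and the right derivative
of this function at $0$. Write $X=\xi_1e_1+\xi_2e_2$. By convexity,
$h(\xi)=q(X)-l(X)$ is a model. For the affine map
$L\xi=\Lambda+\varepsilon(X-l(X)\Lambda)$ we have
\[
 \rho(L\xi)=1+\varepsilon h(\xi)+o(\varepsilon),\qquad\varepsilon\to0^+ .
\]
Hence $\rho$ admits $h$, and Proposition~\ref{prop:criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
We first construct a profile. Let $\kappa$ be a smooth non-decreasing function which
equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Put $s_k=2^{-k^2}$ and
$c_k=s_{k+1}^k$, and for $s>0$ let
\[
 \mu_0(s)=\e^{-1/s}+\sum\nolimits_{k\ge1}c_k\,\kappa(s/s_{k+1}),\qquad
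 \mu_1(s)=\frac{s}{\sqrt{1+s^2}} .
\]
The $j$th derivative of the $k$th term of the series is $O(s_{k+1}^{k-j})$. So
$\mu_0$ is smooth on $[0,\infty)$ and vanishes to infinite order at $0$. Also
$\mu_0'>0$ for $s>0$, and
\begin{equation}\label{eq:plateau}
 \mu_0=c_k(1+o(1))\qquad\text{uniformly on }[2s_{k+1},s_k],\quad k\to\infty .
\end{equation}
Fix a small $s_*>0$ with $\mu_0\le\mu_1$ on $(0,2s_*]$, and define
\[
 \mu=\mu_0+\kappa(s/s_*)(\mu_1-\mu_0),\qquad
 \gamma(s)=\sqrt{1+s^2}+\int_s^\infty(\mu_1-\mu).
\]
Then $\gamma'=\mu$, and $\mu,\mu'>0$ for $s>0$. The function $\gamma-\gamma(0)$
vanishes to infinite order at $0$, and $\gamma(s)=\sqrt{1+s^2}$ for $s\ge2s_*$.
Since $\mu$ is increasing and $s_{k+1}/s_k\to0$, integrating \eqref{eq:plateau}
gives \eqref{eq:approx}.

If $G$ is non-abelian, let $\Lambda\in\tor$ be a unit vector orthogonal to some root
$\alpha$; it exists since $r\ge2$. If $G$ is a torus, let $\Lambda$ be any unit
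vector. On the cone
\[
 \{a\Lambda+X:\ a>0,\ X\in\tor,\ X\perp\Lambda,\ |X|<3s_*a\}
\]
define $\rho(a\Lambda+X)=a\gamma(|X|/a)$. For small $s_*$, the distinct $W$-images of
this cone have closures meeting only at $0$. Extend $\rho$ to them by
$W$-invariance, and put $\rho(\lambda)=|\lambda|$ on the rest of $\tor$. The two
formulas agree where $2s_*a\le|X|<3s_*a$, so $\rho$ is smooth away from $0$.

The function $X\mapsto\gamma(|X|)$ has positive definite Hessian for $X\ne0$. Hence
the Hessian of $\rho$ is non-negative, and away from the rays through $W\Lambda$ its
kernel is the radial direction. It follows that $P$ is strictly convex and has the
stated smoothness and curvature.

If $G$ is a torus, then $r\ge3$, and we take orthonormal vectors $e_1,e_2$
perpendicular to $\Lambda$. Otherwise we take the vectors in \eqref{eq:radial},
divided by $|\alpha|$. In both cases
$\rho(\Lambda+\xi_1e_1+\xi_2e_2)=\gamma(|\xi|)$ for small $\xi$.
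Lemma~\ref{lem:round} and Proposition~\ref{prop:criterion} complete the proof.
\end{proof}

\bigskip
{\bf 6. Discussion.} 1.
We do not settle the spherical case $\rho(\lambda)=|\lambda|$, and we obtain nothing
for $\T^2$, $\mathrm{SU}(2)$ or $\mathrm{SO}(3)$. Our results also leave open the
polytopes all of whose facets are perpendicular to the walls they meet, such as
the convex hull of a regular $W$-orbit.

2. A positive answer in the spherical case would be unstable. If $\rho$ satisfies
\eqref{eq:corner}, then so does $|\lambda|+\varepsilon\rho(\lambda)$ for every
$\varepsilon>0$. Theorem~\ref{thm:smooth} shows that a proof for the ball in three
or more dimensions has to use more than smoothness and strict convexity.

3. In the setting of \cite{ST}, the functions given by Corollary~\ref{cor:poly}(c)
cannot be central. The Weyl character formula reduces central functions to the
maximal torus, where $P$ is a polytope. General functions detect the whole body
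${\rm Ad}(G)P$, which contains round cones.

4. The Rademacher--Menshov theorem gives almost everywhere convergence for every
gauge when $\sum_\lambda\log^2(2+|\lambda|)\|f_\lambda\|_2^2<\infty$. In particular,
the functions constructed here belong to no Sobolev space $H^s(G)$ with $s>0$. We
do not know the optimal logarithmic condition for a divergent gauge.

\end{document}
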